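# Minimax Prediction from High-Dimensional Covariates with Unequal Measurement Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal rates for prediction from noisy high-dimensional covariates are known when all covariates carry the same amount of noise, and spectral shrinkage attains them. We determine the rates when the error variances are unequal and unknown. In factor regression with $K$ factors of strength $\xi$, response noise level $\sigma$ and $p\ge n$ covariates, the minimax excess risk is of order $(\sigma^2+1/\xi)K/n+p/(n\xi^2)$, the same as for known variances. A polynomial-time estimator attains this rate without any incoherence condition, even when the variances are not identifiable from the covariates. In contrast, every rotation-equivariant estimator has worst-case excess risk at least of order $1/\xi$. Error correlations of operator norm $\rho$ add a term of exact order $\rho^2/\xi$. For polynomially decaying spectra, errors of variance of order $c$ cost a term of order $c$ however smooth the signal is, whereas equal variances can cost as little as $c^2$.

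## 1. Introduction

Forecasts are often built from many noisy measurements of a few latent quantities. The standard model for this situation is the factor regression

$$
x=Af+u,\qquad y=b^Tf+\varepsilon. \tag{1}
$$

We observe $n$ independent copies of $(x,y)\in\mathbb R^p\times\mathbb R$. The factor $f\in\mathbb R^K$ is latent. The loading matrix $A$, the vector $b$ and the covariance matrix $\Omega$ of the measurement error $u$ are unknown. The goal is to predict $y$ from a new $x$. The best predictor is $\beta^Tx$ for some $\beta\in\mathbb R^p$, and an estimator $\hat\beta$ is judged by its excess risk

$$
\mathcal R(\hat\beta)=(\hat\beta-\beta)^T\Sigma(\hat\beta-\beta),\qquad \Sigma=\operatorname{Cov}(x).
$$

We write $\sigma^2$ for the variance of $\varepsilon$, and $\xi$ for a lower bound on the eigenvalues of $A^TA$ in units of the error variance.

The usual procedure is principal component regression [3, 17]. Finite-sample bounds for it, allowing general $\Omega$, are given in [5]. Their benchmark is an oracle that sees $f$, so they contain a term of order $1/\xi$. They do not tell us whether this term can be avoided when the benchmark is $\beta^Tx$.

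Dang, Patil and Rinaldo [11] recently found the minimax rate for $\mathcal R$ when $\Omega=cI$, $c\to0$ and $p\asymp n$. For a fixed latent covariance of finite rank, which corresponds to $\xi\asymp1/c$, their formula gives

$$
n^{-1}+c^2. \tag{2}
$$

For latent eigenvalues of order $j^{-a}$ and a signal of smoothness $\nu\ge1$, they obtain

$$
n^{-a\nu/(a\nu+1)}+c^{\min(\nu,2)}. \tag{3}
$$

Both rates are attained by a spectral shrinkage estimator.

In applications the error variances differ across covariates, and $\beta$ then weights each covariate by its inverse error variance. Weighted principal components and likelihood methods have been developed for this reason [2, 7, 8, 10]. Their theory is asymptotic and concerns pervasive factors. Heteroskedastic PCA [19] has minimax guarantees, but it estimates the loading space and needs that space to be incoherent, meaning that no coordinate has large leverage. Without a restriction of this kind, the variances need not be identifiable from the law of $x$ [1]. To our knowledge, the optimal prediction rate for unequal variances has remained open.

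This paper determines that rate in the high-dimensional regime $p\ge n$. Suppose that the eigenvalues of $\Omega$ are of order one and that its off-diagonal part has operator norm at most $\rho$. We show that the minimax excess risk in (1) is of order $\min(1,\psi)$, up to an exponentially small remainder, where

$$
\psi=\Big(\sigma^2+\frac1\xi\Big)\frac Kn+\frac{p}{n\xi^2}+\frac{\rho^2}{\xi}. \tag{4}
$$

Thus (2) remains valid for independent errors with unknown variances. However, it is then out of reach for every rotation-equivariant method, including principal component regression and the estimator of [11]. The rate (3) does not remain valid: we show that $c^{\min(\nu,2)}$ must be replaced by $c$, even if the variances are known.

Our estimator does not try to identify all the variances. Only $O(K)$ coordinates can have large leverage. The remaining variances are, up to small errors, known affine functions of the variances at these coordinates. This leaves $O(K)$ free parameters, whose effect on $\beta$ can be learned from the responses. The linear equations that we use for the variances go back to [13, 16]. The device of separating the diagonal of the error covariance and controlling its estimation error coordinatewise appears in sparse errors-in-variables regression in [4].

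Section 2 gives the assumptions and preliminary lemmas. Section 3 defines the estimator and bounds its risk, and Section 4 proves the matching lower bounds. Section 5 treats decaying spectra. The lemmas are proved in the appendix.

## 2. Notation, assumptions, and preliminary lemmas

### 2.1. Notation

For a vector $v$, let $|v|$ be its Euclidean norm, $|v|_\infty$ its sup-norm, and $\|v\|_\Sigma^2=v^T\Sigma v$. Distances to a subspace in $|\cdot|$ and $\|\cdot\|_\Sigma$ are written $\operatorname{dist}$ and $\operatorname{dist}_\Sigma$. For a matrix $M$, let $\|M\|$ be the operator norm and $\|M\|_\infty$ the largest absolute row sum. The entrywise product is $\circ$, and $e_j$ is the $j$th coordinate vector. A subscript $J$ selects the entries or rows indexed by $J$.

### 2.2. Assumptions

Fix $\kappa\ge3$. In Sections 2–4, the letters $C,C_0,C_1,\dots$ denote positive constants depending only on $\kappa$.

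**(A1)** The variables $f\sim\mathcal N(0,I_K)$, $u\sim\mathcal N(0,\Omega)$ and $\varepsilon\sim\mathcal N(0,\sigma^2)$ are independent, with $0\le\sigma\le1$ and $|b|\le1$.

**(A2)** $A^TA\succeq\xi I_K$, where $\xi\ge1$.

**(A3)** $I\preceq\Omega\preceq\kappa I$ and $\|\Omega-N\|\le\rho$, where $N$ is the diagonal part of $\Omega$ and $0\le\rho\le\kappa$.

**(A4)** $p\ge n\ge C_0K$ for a large enough $C_0$.

Let $\mathcal P_\rho$ be the class of models satisfying (A1)–(A3) for given $K,\xi,\sigma,\rho$. The class $\mathcal P_0$ consists of the models with independent errors. The class $\mathcal P_\kappa$ places no restriction on the correlations. We have $\Sigma=AA^T+\Omega$ and $\beta=\Sigma^{-1}Ab$, and we put $\tau^2=\operatorname{Var}(y\mid x)$.

### 2.3. Preliminary lemmas

**Lemma 1.** *Under (A1)–(A3), the vector $\Omega\beta$ lies in the range of $A$. Moreover, $|\beta|^2\le\kappa/\xi$, $\|\beta\|_\Sigma^2\le1$ and $\tau^2\le\min(2,\sigma^2+\kappa/\xi)$.*

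**Lemma 2.** *Let $(x,y)$ be centered Gaussian with $\Sigma\succ0$, and let $\mathcal S$ be a fixed subspace of dimension at most $s$. Put $\Delta=\operatorname{dist}_\Sigma(\beta,\mathcal S)^2$. The least squares estimator $\tilde\beta$ over $\mathcal S$, based on $m\ge s+2$ observations, satisfies*

$$
\mathbb E\,\mathcal R(\tilde\beta)\le\Delta+(\tau^2+\Delta)\frac{s}{m-s-1}.
$$

For a $p\times K$ matrix $V$ with orthonormal columns, put $P=VV^T$ and $Q=I-P$. Let $\alpha$ be the largest principal angle between the ranges of $V$ and $A$. Set

$$
\eta=\sqrt{p/(n\xi)}.
$$

**Lemma 3.** *Assume (A1)–(A4). Let $V$ consist of the $K$ leading right singular vectors of the matrix formed by $\lfloor n/3\rfloor$ observations of $x$. There is $C_1$ such that, if $\xi\ge C_1\sqrt{p/n}$, then $\tan\alpha\le C_1\eta$ with probability at least $1-Ce^{-n/C}$.*

**Lemma 4.** *Assume (A1)–(A3), and fix $V$ with $\alpha<\pi/2$.*

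*(i) Every subspace $\mathcal S$ containing the columns of $V$ satisfies*

$$
\operatorname{dist}_\Sigma(\beta,\mathcal S)^2\le\kappa(1+\tan\alpha)^2\operatorname{dist}(\beta,\mathcal S)^2.
$$

*(ii) If $\tan\alpha\le1$, then $r_j=\operatorname{Var}(x_j\mid V^Tx)$ satisfies $r_j\le4\kappa$ and*

$$
|r_j-(QNQ)_{jj}|\le3\kappa\tan\alpha+8\kappa^2/\xi+\rho.
$$

The last lemma is a form of Assouad's argument, see [18].

**Lemma 5.** *Let $\epsilon$ be uniform on $\{-1,1\}^d$, and let the data have law $\mathbb P_\epsilon$. Suppose that $\mathrm{KL}(\mathbb P_\epsilon,\mathbb P_{\epsilon'})\le t$ whenever $\epsilon$ and $\epsilon'$ differ in one coordinate. Then $\mathbb E\big[(\mathbb E[\epsilon_j\mid\text{data}])^2\big]\le t$ for all $j$. Consequently, every estimator of $\epsilon_j$ has mean squared error at least $1-t$.*

## 3. Iterated reweighted component regression

Split the sample into three blocks of size $m=\lfloor n/3\rfloor$. The estimator has one stage for each block.

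*Principal components.* Let $V$ consist of the $K$ leading right singular vectors of the covariate matrix of the first block. Put

$$
h=\frac1{32\kappa^{3/2}},\qquad J=\{j:P_{jj}>h\}.
$$

Since $\operatorname{tr}P=K$, we have $|J|\le K/h$.

*Error variances.* On the second block, regress each $x_j$ on $V^Tx$. Let $\hat r_j$ be the residual sum of squares divided by $m-K$. Let $G$ and $H$ be the $J^c\times J^c$ and $J^c\times J$ blocks of $Q\circ Q$. The identity $\sum_iP_{ji}^2=P_{jj}$ gives $\|I-G\|_\infty\le3h$ and $\|H\|_\infty\le h$. Hence $G$ is invertible, and

$$
\|G^{-1}\|_\infty\le2,\qquad \|L\|_\infty\le2h,\qquad\text{where }L=G^{-1}H. \tag{5}
$$

Let $\Lambda$ be the diagonal matrix with entries

$$
\lambda_j=\max\{(G^{-1}\hat r_{J^c})_j,\ 1/2\},\qquad j\in J^c.
$$

*Regression.* For $\gamma\in\mathbb R^p$, let $\mathcal S(\gamma)$ be the span of the vectors $e_j$ with $j\in J$ and of the columns of

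$$
V,\qquad \Lambda^{-1}V_{J^c},\qquad \Lambda^{-1}\operatorname{diag}(\gamma_{J^c})L.
$$

The last two matrices are extended by zero rows on $J$. The dimension of $\mathcal S(\gamma)$ is at most $s=2K+2\lfloor K/h\rfloor$.

Let $T$ be the largest integer with $2^{T+1}(s+1)\le m$. By (A4), $T\ge1$. Start from $\beta^{(0)}=0$. For $t=1,\dots,T$, let $\beta^{(t)}$ be the least squares estimator over $\mathcal S(\beta^{(t-1)})$, computed from $2^t(s+1)$ unused observations of the third block. Our estimator is $\hat\beta=\beta^{(T)}$.

The procedure consists of a singular value decomposition, a diagonally dominant linear system and least squares fits. It uses $K$ and the bounds on the spectrum of $\Omega$, but not $\xi$, $\sigma$ or $\rho$.

**Theorem 1.** *Under (A1)–(A4),*

$$
\mathbb E\,\mathcal R(\hat\beta)\le C\min(1,\psi)+Ce^{-n/C}.
$$

*Proof.* Step 1 reduces the problem to the case of a small angle $\alpha$. Step 2 controls the variances. Step 3 shows that $\mathcal S(\gamma)$ is closer to $\beta$ than $\gamma$ is, up to a remainder. Step 4 iterates this bound.

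*Step 1.* Condition on the data used before round $t$. Lemma 2 gives

$$
\mathbb E\big[\mathcal R(\beta^{(t)})\mid\text{past}\big]\le2\operatorname{dist}_\Sigma\big(\beta,\mathcal S(\beta^{(t-1)})\big)^2+2^{1-t}\tau^2. \tag{6}
$$

By Lemma 1 the right side is at most $4$. Also $2^{-T}\le4(s+1)/m\le CK/n$, so that

$$
2^{-T}(\tau^2+|\beta|^2)\le C(\sigma^2+1/\xi)K/n. \tag{7}
$$

If $\xi<C_1\sqrt{p/n}$, then $\psi\ge C_1^{-2}$ and the bound $4$ suffices. Otherwise, by Lemma 3, we may condition on a first block for which $\tan\alpha\le C_1\eta$. The remaining event contributes at most $Ce^{-n/C}$.

If $C_1\eta>1$, Lemmas 1 and 4(i) give, for all $\gamma$,

$$
\operatorname{dist}_\Sigma(\beta,\mathcal S(\gamma))^2\le C\eta^2|\beta|^2\le\frac{Cp}{n\xi^2}.
$$

The theorem then follows from (6) and (7). From now on, assume $\tan\alpha\le C_1\eta\le1$, and put

$$
\delta^2=\eta^2+\rho^2+1/n.
$$

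*Step 2.* Let $\omega\in[1,\kappa]^p$ be the diagonal of $\Omega$. Since $(QNQ)_{jj}=\sum_iQ_{ji}^2\omega_i$, we have

$$
\omega^*:=G^{-1}\big((QNQ)_{jj}\big)_{j\in J^c}=\omega_{J^c}+L\omega_J.
$$

By (5),

$$
|L\omega_J|_\infty\le2h\kappa\le1/16. \tag{8}
$$

All entries of $\omega^*$ therefore exceed $1/2$, and truncation at $1/2$ can only bring $(G^{-1}\hat r_{J^c})_j$ closer to $\omega_j^*$.

The variable $(m-K)\hat r_j$ has the law of $r_j\chi^2_{m-K}$. As $1/\xi\le\eta$, Lemma 4(ii) yields

$$
\mathbb E\big(\hat r_j-(QNQ)_{jj}\big)^2\le C\delta^2.
$$

Minkowski's inequality and (5) now give

$$
\max_{j\in J^c}\mathbb E(\lambda_j-\omega_j^*)^2\le C\delta^2. \tag{9}
$$

*Step 3.* Write $N\beta=P\Omega\beta+Q\Omega\beta-(\Omega-N)\beta$. Since $\lambda=\omega_{J^c}+L\omega_J+(\lambda-\omega^*)$, we obtain

$$
\Lambda\beta_{J^c}=(P\Omega\beta)_{J^c}+(L\omega_J)\circ\beta_{J^c}+z, \tag{10}
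$$

where

$$
z=\big(Q\Omega\beta-(\Omega-N)\beta\big)_{J^c}+(\lambda-\omega^*)\circ\beta_{J^c}.
$$

Because $\Omega\beta$ lies in the range of $A$, we have $|Q\Omega\beta|\le\kappa|\beta|\tan\alpha$. Together with (A3), (9) and Lemma 1, this implies

$$
\mathbb E|z|^2\le C\delta^2|\beta|^2\le C\delta^2/\xi. \tag{11}
$$

For any $\gamma$, identity (10) can be rewritten as

$$
\beta_{J^c}=\Lambda^{-1}V_{J^c}V^T\Omega\beta+\Lambda^{-1}\operatorname{diag}(\gamma_{J^c})L\omega_J+\Lambda^{-1}\big[(L\omega_J)\circ(\beta-\gamma)_{J^c}+z\big].
$$

The first two terms, extended by zeros, belong to $\mathcal S(\gamma)$. So does every vector supported on $J$. Using (8) and $\|\Lambda^{-1}\|\le2$, we get

$$
\operatorname{dist}(\beta,\mathcal S(\gamma))\le4h\kappa|\beta-\gamma|+2|z|.
$$

Lemma 4(i) and the choice of $h$ give, simultaneously for all $\gamma$,

$$
\operatorname{dist}_\Sigma(\beta,\mathcal S(\gamma))^2\le128\kappa^3h^2|\beta-\gamma|^2+32\kappa|z|^2=\tfrac18|\beta-\gamma|^2+32\kappa|z|^2. \tag{12}
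$$

*Step 4.* Put $R_0=|\beta|^2$ and $R_t=\mathbb E\,\mathcal R(\beta^{(t)})$ for $t\ge1$. Since $\Sigma\succeq I$, we have $\mathbb E|\beta^{(t)}-\beta|^2\le R_t$ for all $t\ge0$. Combining (6), (11) and (12),

$$
R_t\le\tfrac14R_{t-1}+C\delta^2/\xi+2^{1-t}\tau^2.
$$

It follows that

$$
R_T\le4^{-T}|\beta|^2+C\delta^2/\xi+4\cdot2^{-T}\tau^2.
$$

By (7) and the definition of $\delta$, the right side is at most $C\psi$. ∎

**Remark 1.** The vector $\omega_J$ is never estimated, and in general it cannot be recovered from the covariates. For example, let $K=1$ and $A=(a_1,a_2,0,\dots,0)^T$. The four parameters $a_1,a_2,\omega_1,\omega_2$ enter the law of $x$ through only three numbers. The last group of columns in $\mathcal S(\gamma)$ lets the regression fit the effect of $\omega_J$ on all the other weights. Doubling the sample size in each round prevents the iteration from costing a logarithmic factor.

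**Remark 2.** The exponential remainder is negligible unless both $\xi$ and $1/\sigma$ are exponentially large in $n$. For $p<n$, the proof gives the same bound with $p$ replaced by $n$. We do not claim that this bound is sharp. We also do not treat an unknown $K$ or an unbounded ratio of variances.

## 4. Lower bounds

**Theorem 2.** *Under (A4), every estimator $\tilde\beta$ satisfies*

$$
\sup_{\mathcal P_\rho}\mathbb E\,\mathcal R(\tilde\beta)\ge C^{-1}\min(1,\psi).
$$

*The first two terms of $\psi$ are already unavoidable when $\Omega=I$ is known.*

*Proof.* We treat the three terms of (4) separately, each time with a uniform prior on signs. We use the fact that revealing latent variables can only increase the Kullback–Leibler divergence. Put $d=p-K\ge p/2$.

*Step 1: the first term.* Let $\Omega=I$, $A=\sqrt\xi\,(e_1,\dots,e_K)$ and $\bar\tau^2=\sigma^2+1/\xi$. For $\epsilon\in\{-1,1\}^K$, take

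$$
b=\tfrac12e_1+\mu\epsilon,\qquad \mu^2=\frac{\bar\tau^2}{C_2n},
$$

with $C_2$ large. Then $1/4\le|b|\le3/4$. The first $K$ coordinates of $\beta$ are $\sqrt\xi\,b/(1+\xi)$, and the others vanish.

The law of $x$ does not depend on $\epsilon$. Given $x$, the response is Gaussian with mean $\beta^Tx$ and variance $\sigma^2+|b|^2/(1+\xi)\ge\bar\tau^2/32$. Changing one sign changes the mean by at most $2\mu$ in $L^2$, and the variance by a relative amount at most $32\mu$. The divergence between the corresponding samples is thus at most $Cn\mu^2/\bar\tau^2\le1/2$.

By Lemma 5, the average excess risk is at least

$$
\frac{\xi}{1+\xi}\cdot\frac{K\mu^2}2\ge\frac{\bar\tau^2K}{4C_2n}.
$$

*Step 2: the second term.* Let $\Omega=I$ and $b=e_1$. Let $q$ vanish on the first $K$ coordinates and have entries $r\epsilon_j/\sqrt d$ on the others, where $r^2=\min\{1,d/(4n\xi)\}$. Take

$$
A=(g,\sqrt\xi\,e_2,\dots,\sqrt\xi\,e_K),\qquad g=\sqrt\xi\big(\sqrt{1-r^2}\,e_1+q\big).
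$$

After revealing the factors, the divergence between neighboring sign vectors is at most $t=2n\xi r^2/d\le1/2$. By Lemma 5, the posterior mean $\bar g$ of $g$ satisfies

$$
\mathbb E|\bar g|^2\le\xi(1-r^2+r^2t).
$$

For any $\gamma$, we have $\mathcal R(\gamma)\ge|\gamma|^2+(\gamma^Tg-1)^2-1/(1+\xi)$. Moreover,

$$
\min_\gamma\{|\gamma|^2+(\gamma^T\bar g-1)^2\}=\frac1{1+|\bar g|^2}.
$$

Applying Jensen's inequality twice, we find that the average excess risk is at least

$$
\frac1{1+\xi(1-r^2+r^2t)}-\frac1{1+\xi}\ \ge\ \frac{r^2}{4\{1+\xi(1-r^2+r^2t)\}}.
$$

If $r<1$, this is at least $r^2/(8\xi)=d/(32n\xi^2)$. If $r=1$, it equals $1/\{4(1+2n\xi^2/d)\}$. In both cases it is at least $C^{-1}\min\{1,p/(n\xi^2)\}$.

*Step 3: the third term.* Define $q$ as in Step 2, now with $r=\min(\rho,1)/4$. Take

$$
A=\sqrt\xi\,(e_1,\dots,e_K),\qquad b=e_1,\qquad \Omega=I+(e_1+q)(e_1+q)^T.
$$

Then $I\preceq\Omega\preceq3I$ and $\|\Omega-N\|\le r+r^2\le\rho$. By the Sherman–Morrison formula, the last $d$ coordinates of $\beta$ are those of

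$$
-\frac{\sqrt\xi}{2+r^2+\xi(1+r^2)}\,q.
$$

The scalar factor has absolute value at least $1/(5\sqrt\xi)$.

Write $u=u^0+\zeta(e_1+q)$, where $u^0$ and $\zeta$ are independent and standard Gaussian. After revealing $f$ and $\zeta$, the divergence between neighbors is at most $2nr^2/d\le1/4$. Since $\Sigma\succeq I$, Lemma 5 bounds the average excess risk from below by $r^2/(50\xi)$. ∎

Call an estimator *rotation-equivariant* if replacing each $x_i$ by $Ox_i$ replaces the estimate $\tilde\beta$ by $O\tilde\beta$, for every orthogonal matrix $O$. Examples are ridge regression, principal component regression, partial least squares, minimum-norm interpolation and all spectral shrinkage estimators. They remain equivariant when tuned by cross-validation. Procedures that first rescale individual covariates are not included. The next argument follows the use of rotational invariance in [15].

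**Corollary 1.** *Under (A4), every rotation-equivariant estimator satisfies*

$$
\sup_{\mathcal P_0}\mathbb E\,\mathcal R(\tilde\beta)\ge\frac1{C\xi}.
$$

*Proof.* The risk of such an estimator is the same at $(A,b,\Omega)$ and at $(OA,b,O\Omega O^T)$. Every $\Omega$ can be diagonalized, so its suprema over $\mathcal P_0$ and $\mathcal P_\kappa$ coincide. Apply Theorem 2 with $\rho=\kappa$. ∎

For example, take $p=n$, $\sigma=1$, $\xi=\sqrt n$ and $K$ fixed. With independent errors of unknown variances, Theorem 1 gives the parametric rate $n^{-1}$. No rotation-equivariant estimator does better than $n^{-1/2}$.

## 5. Polynomially decaying spectra

We now turn to the setting of (3), in which

$$
x=z+u,\qquad y=\theta^Tz+\varepsilon.
$$

Here $z\sim\mathcal N(0,D)$, $u\sim\mathcal N(0,\Omega)$ and $\varepsilon\sim\mathcal N(0,1)$ are independent. The quantities $\Sigma$, $\beta$ and $\mathcal R$ keep their meaning. Fix $a>1$, $\nu\ge1$, $\ell\ge2^a$, $\phi\ge1$ and $\kappa\ge3$. Constants in this section depend only on these five numbers.

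**(A5)** The ordered eigenvalues of $D$ satisfy $\ell^{-1}j^{-a}\le d_j\le\ell j^{-a}$, and $\theta=D^{(\nu-1)/2}\theta_0$ with $|\theta_0|\le1$.

**(A6)** The matrix $\Omega$ is diagonal with entries in $[c,\kappa c]$, where $0<c\le1$. The dimension satisfies $n\le p\le\phi n$.

**Theorem 3.** *For $n\ge C$, the minimax excess risk under (A5)–(A6) is of order*

$$
n^{-a\nu/(a\nu+1)}+c.
$$

*The lower bound holds even if $\Omega$ is known. The upper bound is attained by principal component regression with sample splitting, and it does not require $\Omega$ to be diagonal.*

*Proof.* Put $k=\lceil(4n)^{1/(a\nu+1)}\rceil$. Steps 1 and 2 prove the lower bound, and Step 3 the upper bound. Steps 1 and 3 adapt standard arguments under source conditions, see [6].

*Step 1.* Suppose that $c\le k^{-a}$. Take $D=\operatorname{diag}(j^{-a})$ and $\Omega=cI$. Let $\theta_j=d_j^{(\nu-1)/2}\epsilon_j/\sqrt k$ for $k<j\le2k$, and let the other coordinates vanish.

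After revealing $z$, the divergence between neighbors is at most $2nk^{-a\nu-1}\le1/2$. Since $\beta_j=d_j\theta_j/(d_j+c)$, Lemma 5 gives the lower bound

$$
\sum_{k<j\le2k}\frac{d_j^{\nu+1}}{2k(d_j+c)}\ge C^{-1}k^{-a\nu}.
$$

*Step 2.* Suppose that $c\ge1/n$. Let $B$ be a set of $d=\lfloor p/2\rfloor$ coordinates not containing $1$ or $2$. Let $q$ have entries $\epsilon_j/\sqrt{2d}$ on $B$ and vanish elsewhere. Define the orthonormal vectors

$$
v=(e_1+e_2)/\sqrt2,\qquad w=(e_1-e_2)/2+q.
$$

Put $j_0=\lceil(8/c)^{1/a}\rceil$, $\delta=j_0^{-a}$ and $\mu=p^{-a}$. For large $n$ we have $2\le j_0\le p-d$, $\mu\le\delta/2$ and $c/C\le\delta\le c/8$. On the coordinates $\{1,2\}\cup B$, let

$$
D=\mu I+(1-\mu)vv^T+(\delta-\mu)ww^T.
$$

On the other coordinates, let $D$ be diagonal with entries $j^{-a}$, for $2\le j\le p-d$ and $j\ne j_0$. Take $\theta=v$. Assumption (A5) holds because $Dv=v$ and $\ell\ge2^a$. Finally, let $\Omega_{22}=3c$ and $\Omega_{jj}=c$ for $j\ne2$.

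We work on the block $\{1,2\}\cup B$. Put $\Omega'=\Omega+\mu I$ and $M=\Omega'+(\delta-\mu)ww^T$. Since $\operatorname{Cov}(x,y)=v$, the Sherman–Morrison formula gives

$$
\beta=\frac{M^{-1}v}{1+(1-\mu)v^TM^{-1}v},\qquad
(M^{-1}v)_B=-\frac{(\delta-\mu)\,w^T\Omega'^{-1}v}{(c+\mu)\{1+(\delta-\mu)w^T\Omega'^{-1}w\}}\,q_B.
$$

The inequality of the variances enters through

$$
w^T\Omega'^{-1}v=\frac1{2\sqrt2}\Big(\frac1{c+\mu}-\frac1{3c+\mu}\Big)\ge\frac1{Cc}.
$$

Also $v^TM^{-1}v\le1/c$ and $w^T\Omega'^{-1}w\le1/c$. Therefore $\beta_B=-\chi q_B$, where $\chi\ge1/C$ does not depend on $\epsilon$.

On this block, write

$$
z=\sqrt\mu\,z^0+\sqrt{1-\mu}\,\zeta_1v+\sqrt{\delta-\mu}\,\zeta_2w
$$

with independent standard Gaussian $z^0,\zeta_1,\zeta_2$. Reveal $\zeta_1,\zeta_2,z^0_1,z^0_2$. The sign $\epsilon_j$ then affects only the mean of $x_j$, whose conditional variance is $c+\mu$. The divergence between neighbors is at most $n\delta/(dc)\le3/8$. As $\Sigma\succeq cI$, Lemma 5 gives the lower bound $c\chi^2/4$.

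These two steps cover all cases. If $c<1/n$, Step 1 applies and $k^{-a\nu}$ dominates $c$. If $c>k^{-a}$, Step 2 applies and $c$ dominates $k^{-a\nu}$. Otherwise both steps apply.

*Step 3.* Let $X$ be the covariate matrix of the first $m=\lfloor n/2\rfloor$ observations, and put $\hat\Sigma=X^TX/m$. Let $P$ project on its $k$ leading eigenvectors, and put $Q=I-P$. Use least squares over the range of $P$ on the remaining observations.

By Lemma 2, the conditional risk is always bounded by $C$, and it is at most $\|\beta-P\theta\|_\Sigma^2+Ck/n$. Since $\tau^2\ge1$, we have

$$
\|\beta-\theta\|_\Sigma^2=\mathbb E(y-\theta^Tx)^2-\tau^2\le\theta^T\Omega\theta\le Cc.
$$

Consequently,

$$
\|\beta-P\theta\|_\Sigma^2\le Cc+2\|D^{1/2}Q\|^2\,\|QD^{(\nu-1)/2}\|^2. \tag{13}
$$

Put $\lambda=k^{-a}+c$ and $t=c+(\log n)/n$. Write $X=Z_1+Z_2+U$, where $Z_1$ is the latent part along the $k$ leading eigenvectors of $D$, $Z_2$ is the remaining latent part, and $U$ is the error. By the Gaussian bounds recalled in the appendix, the following hold with probability at least $1-C/n$:

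$$
\|Z_2+U\|^2\le Cn\lambda,\qquad \|\hat\Sigma-D\|^2\le Ct,
$$

and the $m\times k$ matrix of standardized scores defining $Z_1$ has smallest singular value at least $\sqrt m/2$. Here we used $\sum_{j>k}d_j\le Ck^{1-a}$ and $\operatorname{tr}\Sigma\le C(1+nc)$.

On this event, $\|XQ\|\le\|Z_2+U\|$ because $Z_1$ has rank $k$. Hence $\|Z_1Q\|\le2\|Z_2+U\|$, and

$$
\|Q\hat\Sigma\|\le C\lambda,\qquad \|D^{1/2}Q\|^2\le C\lambda. \tag{14}
$$

We claim that, for each fixed $\gamma\ge0$,

$$
\lambda\|QD^\gamma\|^2\le C_\gamma(\lambda^{2\gamma+1}+t). \tag{15}
$$

For $\gamma\le1/2$, Jensen's inequality gives $\|QD^\gamma\|\le\|QD^{1/2}\|^{2\gamma}$, and (14) proves the claim. For $\gamma\ge1$, the relation $Q\hat\Sigma=Q\hat\Sigma Q$ gives

$$
\|QD^\gamma\|\le C\lambda\|QD^{\gamma-1}\|+C_\gamma\sqrt t. \tag{16}
$$

For $1/2<\gamma<1$, Jensen's inequality and the case $\gamma=1$ of (16) give $\|QD^\gamma\|^2\le C(\lambda^2+t)^\gamma$. Young's inequality gives $\lambda t^\gamma\le\lambda^{1/(1-\gamma)}+t$. This suffices, since $1/(1-\gamma)\ge2\gamma+1$ and $\lambda\le2$. Induction using (16) then proves (15) for all $\gamma$.

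Taking $\gamma=(\nu-1)/2$ in (15), we bound (13) by $C(\lambda^\nu+t)\le C(k^{-a\nu}+c)$. ∎

If each covariate is an average of $r$ repeated measurements, then $c\asymp1/r$. By (3), equal variances retain the error-free rate as soon as

$$
r\gtrsim n^{a\nu/\{(a\nu+1)\min(\nu,2)\}}.
$$

By Theorem 3, unequal variances require $r\gtrsim n^{a\nu/(a\nu+1)}$. For $\nu\ge2$, this is the square of the previous requirement. The obstruction in Step 2 is a latent direction whose variance is comparable to the error variance. The factor model of Section 3 has no such direction when $\xi$ is large, which is why the rate $c^2$ remains attainable there.

## Appendix: Proofs of the auxiliary lemmas

We use three standard facts. Let $F$ be an $m\times k$ standard Gaussian matrix, and let $\Gamma$ be a $k\times k$ covariance matrix.

- With probability at least $1-e^{-v^2/2}$, the smallest singular value of $F$ is at least $\sqrt m-\sqrt k-v$, see [12].
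- With probability at least $1-e^{-v^2/2}$, we have $\|F\Gamma^{1/2}\|\le\sqrt{\operatorname{tr}\Gamma}+\|\Gamma\|^{1/2}(\sqrt m+v)$. This follows from the Chevet–Gordon inequality and Gaussian concentration, see [12].
- Let $v\ge1$ and $r=\operatorname{tr}\Gamma/\|\Gamma\|$. With probability at least $1-e^{-v}$, the sample covariance matrix of $m$ draws from $\mathcal N(0,\Gamma)$ differs from $\Gamma$ in operator norm by at most $C\|\Gamma\|\{\sqrt{(r+v)/m}+(r+v)/m\}$, see [14].

*Proof of Lemma 1.* The equation $\Sigma\beta=Ab$ gives $\Omega\beta=A(b-A^T\beta)$. The vector $\beta$ minimizes

$$
\mathbb E(y-\gamma^Tx)^2=\sigma^2+|b-A^T\gamma|^2+\gamma^T\Omega\gamma.
$$

Comparing with $\gamma=A(A^TA)^{-1}b$ yields $\sigma^2+|\beta|^2\le\tau^2\le\sigma^2+\kappa/\xi$. Finally, $\|\beta\|_\Sigma^2+\tau^2=|b|^2+\sigma^2$ and $\tau^2\ge\sigma^2$. These give the remaining bounds. ∎

*Proof of Lemma 2.* Let $\beta_{\mathcal S}$ be the projection of $\beta$ on $\mathcal S$ in the norm $\|\cdot\|_\Sigma$. The residual $y-\beta_{\mathcal S}^Tx$ has variance $\tau^2+\Delta$ and is independent of the regressors. With $s'=\dim\mathcal S$, the formula for the mean of an inverse Wishart matrix gives

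$$
\mathbb E\|\tilde\beta-\beta_{\mathcal S}\|_\Sigma^2=(\tau^2+\Delta)\frac{s'}{m-s'-1}.
$$

The result follows from Pythagoras' theorem. ∎

*Proof of Lemma 3.* We work with the $m\times m$ Gram matrix, in the spirit of [9]. Let $W$ have orthonormal columns spanning the range of $A$. Write the covariate matrix as $X=YW^T+Z$, where $Y=XW$ and $Z=X(I-WW^T)$. Then

$$
XX^T=YY^T+ZZ^T.
$$

The rows of $Y$ are independent with covariance at least $\xi I_K$. By (A4), its smallest singular value $\varsigma$ satisfies $\varsigma^2\ge m\xi/4$ with probability at least $1-e^{-m/32}$.

The rows of $Z$ are independent Gaussian vectors whose covariance has norm at most $\kappa$. Let $t\le\kappa p$ be its trace, and put $E=ZZ^T-tI$. For a fixed unit vector $g$, the variable $g^TEg$ is a sum of at most $p$ independent centered $\chi^2_1$ variables with weights in $[0,\kappa]$. Bernstein's inequality and a $1/4$-net of the sphere give

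$$
\|E\|\le C\sqrt{pm}
$$

with probability at least $1-2e^{-m}$. On this event $\|Z\|^2\le Cp$. If $C_1$ is large, we also have $\|E\|\le\varsigma^2/4$.

Let $g$ be a unit vector in the span of the $K$ leading eigenvectors of $XX^T$. Weyl's inequality gives $g^T(YY^T+E)g\ge\varsigma^2-\|E\|$, so $|Y^Tg|^2\ge\varsigma^2/2$. The range of $V$ consists of the multiples of the vectors

$$
X^Tg=WY^Tg+Z^Tg.
$$

The first summand lies in the range of $A$, and the second is orthogonal to it. Thus $\tan\alpha\le\sqrt2\,\|Z\|/\varsigma\le C\eta$. ∎

*Proof of Lemma 4.* With $W$ as above, put $\Pi=W(V^TW)^{-1}V^T$. Then $(I-\Pi)A=0$, and $\Pi-P=QW(V^TW)^{-1}V^T$ has norm $\tan\alpha$. In particular, $\|I-\Pi\|\le1+\tan\alpha$.

(i) For $\gamma\in\mathcal S$, the vector $\gamma'=\gamma+\Pi^T(\beta-\gamma)$ also belongs to $\mathcal S$. We have $\beta-\gamma'=(I-\Pi)^T(\beta-\gamma)$, which is annihilated by $A^T$. Hence

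$$
\|\beta-\gamma'\|_\Sigma^2\le\kappa(1+\tan\alpha)^2|\beta-\gamma|^2.
$$

(ii) The vector $\Pi x$ is a function of $V^Tx$, and $x-\Pi x=(I-\Pi)u$. Therefore

$$
\operatorname{Cov}(x\mid V^Tx)=(I-\Pi)\Omega(I-\Pi)^T-(I-\Pi)\Omega V(V^T\Sigma V)^{-1}V^T\Omega(I-\Pi)^T.
$$

The first term has norm at most $4\kappa$, which gives $r_j\le4\kappa$. It differs from $Q\Omega Q$ by at most $3\kappa\tan\alpha$ in norm. Since $V^T\Sigma V\succeq\xi\cos^2\alpha\,I\succeq(\xi/2)I$, the second term has norm at most $8\kappa^2/\xi$. Finally, $\|Q(\Omega-N)Q\|\le\rho$. ∎

*Proof of Lemma 5.* By Jensen's inequality, it suffices to bound the second moment of the posterior mean when the other signs are also given. Let $p_+$ and $p_-$ be the two remaining densities. This second moment equals

$$
\frac12\int\frac{(p_+-p_-)^2}{p_++p_-}\le\int\big(\sqrt{p_+}-\sqrt{p_-}\big)^2\le\mathrm{KL}(p_+,p_-)\le t.
$$

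The posterior mean minimizes the mean squared error, and its error equals one minus its second moment. ∎
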